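\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{corollary}[theorem]{\bf Corollary}

\newcommand{\Z}{\mathbb Z}
\newcommand{\LL}{\mathcal L}
\newcommand{\D}{\mathsf D}
\DeclareMathOperator{\supp}{supp}
\numberwithin{equation}{section}

\begin{document}

\title[Sets of lengths and $p$-groups with small multiplicities]{Sets of lengths characterize $p$-groups\\ with small multiplicities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a Krull monoid with prime divisors in all classes whose class group $G$ is a finite $p$-group. We prove that its system of sets of lengths determines $G$ among all abelian groups if no invariant factor of $G$ occurs more than $p/10^5$ times. There is no bound on the rank, on the exponent, or on the number of distinct invariant factors. We also obtain results for small primes. For example, if $p \notin \{3,5,7\}$, then every $p$-group of even rank with pairwise distinct invariant factors is determined by its sets of lengths.
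\end{abstract}

\maketitle

\section{Introduction} \label{1}

Let $H$ be a Krull monoid with class group $G$ and with a prime divisor in each class, for example the monoid of nonzero integers of a number field. Its system of sets of lengths coincides with the system $\LL(G)$ of the monoid of zero-sum sequences over $G$ (\cite[Theorem 3.4.10]{GHK}). So the class group determines the sets of lengths, and the main open question about these systems concerns the converse. We write $\D(G)$ for the Davenport constant of $G$.

\medskip
\noindent
{\bf The Characterization Problem.} Call a finite abelian group $G$ \emph{characterized} if every abelian group $G'$ with $\LL(G')=\LL(G)$ is isomorphic to $G$. Is every $G$ with $\D(G)\ge 4$ characterized?

\medskip
The following two classes have been settled. The first is due to Geroldinger and Schmid \cite{GS19}. The second was completed recently by Zhong \cite{Zh26}, after work in \cite{Zh18a, Zh18b} and elsewhere.

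\medskip
\noindent
{\bf Theorem A.} {\it A finite abelian group $G$ with $\D(G)\ge 4$ is characterized if it has rank at most two or if it is of the form $C_n^r$.}

\medskip
These groups have at most two distinct invariant factors. In \cite{GS20}, Geroldinger and Schmid study inclusions within the family $\Omega_m$ of all systems $\LL(G)$ with $\D(G)=m$. They prove maximality results for the groups $C_m$, $C_2^{m-1}$, $C_2^{m-4}\oplus C_4$, and $C_2\oplus C_{2n}$, which are again of this kind.

We treat $p$-groups with arbitrarily many distinct invariant factors. For fixed $p$, the rank is unbounded and every power of $p$ up to the exponent may occur, as in $C_p\oplus C_{p^2}\oplus\ldots\oplus C_{p^r}$.

\begin{theorem} \label{1.1}
Let $G=C_{n_1}\oplus\ldots\oplus C_{n_r}$ be a $p$-group, where $r\ge 2$ and $1<n_1\mid\ldots\mid n_r$. For $q\in\{p,p^2,\ldots\}$, let $s_q$ be the number of indices $i$ with $n_i=q$. Suppose that $s_q\le p-1$ for all $q$ and that one of the following conditions holds.
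\begin{enumerate}
\item $s_q\le p/10^5$ for all $q$.
\item $p\ge 11$, and $r-1$ is not of the form $\sum_q c_q(q-2)$ with integers $c_q\in[-3s_q,2s_q]$.
\item $p\ge 11$, $r$ is even, and $n_{k+1}>8(n_1+\ldots+n_k)+5(r-k+1)$ for some even $k\in[0,r-2]$.
\item $p=2$ and $r$ is even.
\end{enumerate}
Then $G$ is characterized. Moreover, if $G'$ is a finite abelian $p$-group with $\D(G')=\D(G)$ and $\LL(G)\subset\LL(G')$, then $G'\cong G$.
\end{theorem}

\begin{corollary} \label{1.2}
Let $G$ be a finite abelian $p$-group of rank $r$ with $\D(G)\ge 4$.
\begin{enumerate}
\item Suppose that the invariant factors of $G$ are pairwise distinct. If $p>10^5$, or if $r$ is even and $p\notin\{3,5,7\}$, then $G$ is characterized.
\item For every $p\ge 11$ there is a set $R_p$ of positive integers of density zero such that $G$ is characterized whenever $r\notin R_p$ and no invariant factor occurs more than $p/10$ times.
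\item If $p=2$ and $r$ is even, then every $2$-group $G'$ with $\LL(G')=\LL(G)$ has rank $r$.
\end{enumerate}
\end{corollary}

These results do not settle the Characterization Problem, not even for $p$-groups.

The proofs start from the observation that a $p$-group with all $s_q\le p-1$ is the unique one of least rank among the $p$-groups with its Davenport constant. Hence it suffices to find one set of lengths that bounds the rank of any competing group. As in \cite{BGGP, GS19, GS20}, we use products of two long atoms. In rank two, this approach rests on the classification of the atoms of maximal length, which in higher rank is known only in a few cases (see \cite{GLY}). Here an additive condition on the set of lengths takes the place of such a classification. It prevents three subsequences from having the same sum, and a counting argument then recovers the shape of the atom. The rank is then bounded in terms of the gap between the two largest lengths. In a different setting, Klopsch and Lev \cite{KL} obtained the extremal value $\sum(n_i-1)$, together with an inverse theorem, for diameters of Cayley digraphs.

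Section \ref{2} contains the background and the reduction to a bound for the rank. Conditions 2, 3, and 4 are treated in Section \ref{3}, and Condition 1 and the corollary in Section \ref{4}.

\section{Background on zero-sum sequences and sets of lengths} \label{2}

For real numbers $a,b$, let $[a,b]=\{x\in\Z\colon a\le x\le b\}$. Let $G$ be a finite abelian group, with rank $\mathsf r(G)$ and exponent $\exp(G)$. We use the notation of \cite{GHK}. Sequences over $G$ are the elements of the free abelian monoid $\mathcal F(G)$, and the subsequences of $S$ are its divisors, including the empty sequence $1$. We write $|S|$ for the length of $S$, $\sigma(S)$ for its sum, and $\mathsf v_g(S)$ for the multiplicity of $g$ in $S$. An \emph{atom} is a minimal zero-sum sequence, and a \emph{pair} is an atom $g(-g)$. For a zero-sum sequence $B$, the set $\mathsf L(B)$ consists of all $k$ such that $B$ is a product of $k$ atoms, and $\LL(G)$ is the family of all these sets. The maximal length of an atom is $\D(G)$.

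For $G_0\subset G$, let $\Delta(G_0)$ be the set of differences of consecutive elements of the sets $\mathsf L(B)$ with $\supp(B)\subset G_0$. Let $\Delta^*(G)$ be the set of the minima of the nonempty sets $\Delta(G_0)$.

\begin{proposition} \label{2.1}
Let $G=C_{n_1}\oplus\ldots\oplus C_{n_r}$ with $1<n_1\mid\ldots\mid n_r=n$.
\begin{enumerate}
\item If $G$ is a $p$-group, then $\D(G)=1+\sum_{i=1}^r(n_i-1)$.
\item If $|G|\ge 3$, then $\max\Delta^*(G)=\max\{n-2,r-1\}$ and
\[
[1,r-1]\subset\Delta^*(G)\subset\big[1,\max\{r-1,\lfloor n/2\rfloor-1\}\big]\cup[n-r-1,n-2]\,.
\]
\item If $\D(G)\ge 4$ and $\LL(G')=\LL(G)$, then $G'$ is finite, $\D(G')=\D(G)$, and the sets $\Delta^*(G)$ and $\Delta^*(G')$ have the same maximum $d$ and the same elements greater than $d/2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Statement 1 is Olson's theorem \cite{Ol}. For 2, see \cite{GZ} and \cite[Theorem 1.1]{Zh18a}. For 3, see \cite[Theorem 7.4.1, Proposition 7.3.1, and Corollary 4.3.16]{GHK}.
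\end{proof}

\noindent
{\bf Losses and relations.} The \emph{loss} of a factorization of $B$ of length $k$ is $\max\mathsf L(B)-k$. For a finite set $L\subset\Z$ with $|L|\ge 2$, we set
\[
\Gamma(L)=\{\max L-k\colon k\in L\}\setminus\{0\},\qquad \gamma(L)=\min\Gamma(L),
\]
\[
\Phi(L)=\{\gamma_1+\gamma_2+\gamma_3-2\gamma_0\colon \gamma_0,\gamma_1,\gamma_2,\gamma_3\in\Gamma(L)\}\,.
\]
If $0\notin\Phi(L)$, then $\Gamma(L)$ is sum-free, as we see by taking $\gamma_3=\gamma_0$.

Given $g_1,\ldots,g_t\in G$ and $\lambda\in\Z^t$, let $\|\lambda\|=\sum_j|\lambda_j|$ and
\[
X^\lambda=\prod_{\lambda_j>0}g_j^{\lambda_j}\prod_{\lambda_j<0}(-g_j)^{-\lambda_j}\,.
\]
For $a,b,c\in\Z^t$ we have
\begin{equation} \label{triangle}
X^{b-a}X^{c-b}X^{a-c}=\prod_{j=1}^t\big(g_j(-g_j)\big)^{\max\{a_j,b_j,c_j\}-\min\{a_j,b_j,c_j\}}\,.
\end{equation}
If $g_1,\ldots,g_t$ are the distinct terms of a sequence $T$, then a \emph{relation} of $T$ is a nonzero $\lambda$ with $\sigma(X^\lambda)=0$ and $|\lambda_j|\le\mathsf v_{g_j}(T)$ for all $j$.

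\begin{lemma} \label{2.2}
Let $G=C_{n_1}\oplus\ldots\oplus C_{n_r}$ be a $p$-group of rank $r\ge2$. Let $g_1,\ldots,g_r$ generate $G$, and suppose that $\sigma(X^\lambda)\ne0$ for all nonzero $\lambda$ with $|\lambda_i|<n_i$ for all $i$. Let $m_i\in[1,n_i-1]$ be prime to $p$, and set $g_0=-\sum_i m_ig_i$, $U=g_0\prod_i g_i^{m_i}$, and $L=\mathsf L\big(U(-U)\big)$. Then $\min L=2$, $\max L=|U|$, and
\[
\Gamma(L)=\big\{\|\lambda\|-1\colon \lambda\in\Z^r,\ \sigma(g_0X^\lambda)=0,\ |\lambda_i|\le m_i\text{ for all }i\big\}\,.
\]
In particular, if $(g_1,\ldots,g_r)$ is a basis with orders $n_1,\ldots,n_r$ and $m_i\ge n_i/2$ for all $i$, then
\begin{equation} \label{standard}
\Gamma(L)=-1+\sum_{i=1}^r(n_i-m_i)+\sum_{i=1}^r\{0,2m_i-n_i\}\,.
\end{equation}
\end{lemma}

\begin{proof}
The elements $g_1,\ldots,g_r$ form a basis of $G/pG$, whence $g_i\ne\pm g_j$ for distinct $i,j\in[0,r]$. By assumption, $X^\lambda$ is zero-sum free if $|\lambda_i|\le m_i$ for all $i$. So the atoms dividing $U(-U)$ are pairs, the zero-sum sequences $A=g_0X^\lambda$ with such $\lambda$, and their negatives. In particular, $U$ is an atom. A factorization that does not consist of pairs contains precisely two other atoms, and these must be of the form $A$ and $-A$. Its loss is $|A|-2$, and every $A$ occurs. For a basis, the condition on $\lambda$ reads $\lambda_i\in\{m_i,m_i-n_i\}$.
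\end{proof}

\begin{proposition} \label{2.3}
Let $G$ satisfy the assumptions of Theorem \ref{1.1}. Suppose that there is $L\in\LL(G)$ such that $\mathsf r(G')<r+p$ for every finite abelian $p$-group $G'$ with $\D(G')=\D(G)$ and $L\in\LL(G')$. Then both conclusions of Theorem \ref{1.1} hold.
\end{proposition}

\begin{proof}
Let $G'$ be a $p$-group of rank $t$ with $\D(G')=\D(G)$ and $L\in\LL(G')$. Let $M$ and $M'$ be the sums of the invariant factors of $G$ and $G'$. By Olson's theorem, $x=r-t=M-M'$ is divisible by $p$. Since $x>-p$, we get $x\ge0$. The sum of digits $s(\cdot)$ in base $p$ is subadditive, and $s(M)=r$ because all $s_q\le p-1$. Thus
\[
r=s(M)\le s(M')+s(x)\le t+x/p\,,
\]
which forces $x=0$. So the invariant factors of $G'$ represent $M$ as a sum of $s(M)$ powers of $p$. None of them occurs $p$ times, since otherwise fewer than $s(M)$ powers would suffice. Hence this representation is the expansion in base $p$, and $G'\cong G$.

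Now let $G'$ be any abelian group with $\LL(G')=\LL(G)$. By the above and Proposition \ref{2.1}.3, it suffices to prove that $G'$ has exponent $n=n_r$. By Theorem A, we may assume that $r\ge3$ and $n\ge p^2$. If $p\ge11$, then $r\le p\log_pn\le 2n/p$. If $p=2$, then $r\ge4$ and $n\ge2^r$. In both cases $n\ge16$ and $r\le n/4$. Hence $\max\Delta^*(G)=n-2$ and $\lfloor n/2\rfloor\notin\Delta^*(G)$, and the same holds for $G'$. The second property gives $\mathsf r(G')-1<\lfloor n/2\rfloor$, and then the first gives $\exp(G')=n$.
\end{proof}

\section{Proof of Theorem \ref{1.1} under Conditions 2, 3, and 4} \label{3}

In this section we bound the rank by means of sets of lengths containing $2$ and the Davenport constant. Call a sequence \emph{thin} if no three distinct subsequences have the same sum. We begin with three lemmas, which are used again in Section \ref{4}.

\begin{lemma} \label{3.1}
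Let $L=\mathsf L(B)$ with $|L|\ge2$ and $0\notin\Phi(L)$. Let $T=h_1\cdot\ldots\cdot h_l$ have no zero-sum subsequence of length one or two, and suppose that the $l$ pairs $h_i(-h_i)$ are part of a longest factorization of $B$. Then $\|\lambda\|-2\in\Gamma(L)$ for every relation $\lambda$ of $T$, and $T$ is thin.
\end{lemma}

\begin{proof}
Let $\lambda$ be a relation. An atom $A$ dividing $X^\lambda$ has length at least three. Replacing $|A|$ of the pairs by $A$ and $-A$, we obtain the loss $|A|-2$. If the product of two atoms divided $X^\lambda$, we could do both replacements at once, and $\Gamma(L)$ would not be sum-free. Thus $X^\lambda$ is an atom and $\|\lambda\|-2\in\Gamma(L)$.

Suppose that distinct subsequences $X^a,X^b,X^c$ have the same sum. Then $X^{b-a}$, $X^{c-b}$, and $X^{a-c}$ are atoms of lengths $\gamma_1+2$, $\gamma_2+2$, and $\gamma_3+2$, where $\gamma_i\in\Gamma(L)$. By \eqref{triangle}, they can replace $3+(\gamma_1+\gamma_2+\gamma_3)/2$ of the pairs. Hence $(\gamma_1+\gamma_2+\gamma_3)/2\in\Gamma(L)$, a contradiction.
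\end{proof}

For $1/p<\theta<1$, we set
\[
\eta(\theta,p)=1-\frac1p-\Big(\theta-\frac1p\Big)\frac{\log(2p)}{\log(\theta p)}\,.
\]
We have $\eta(2/3,p)\log(2p/3)=\frac13\log(2p)-(1-\frac1p)\log3$, whence $\eta(2/3,p)>0$ for all primes $p\ge11$. For $p\ge10^5$, we have $\log(2p)/\log(4p/5)<1.09$, whence $\eta(4/5,p)>1/10$.

\begin{lemma} \label{3.2}
Let $x_1\ge\ldots\ge x_l>0$ and $y_1\ge\ldots\ge y_l>0$, where $y_1=\ldots=y_s=n$ and $y_{s+1}\le n/p$ for some $s\in[1,l-1]$. If $x_1\le\theta n$ and $x_1\cdots x_k\le2y_1\cdots y_k$ for all $k$, then $\sum_i(y_i-x_i)\ge\eta(\theta,p)\,n$.
\end{lemma}

\begin{proof}
The logarithmic mean $\mu(x,y)=\int_0^1x^zy^{1-z}\,dz$ increases in both variables, and $y-x=\mu(x,y)\log(y/x)$. Set $d_i=\log(y_i/x_i)$, $\mu_i=\mu(x_i,y_i)$, and $\mu=\mu(x_s,n/p)$. Then $\mu_1\ge\ldots\ge\mu_s\ge\mu\ge\mu_{s+1}\ge\ldots\ge\mu_l$. All partial sums of the $d_i$ are at least $-\log2$, so Abel summation gives $\sum_i\min\{\mu_i,\mu\}d_i\ge-\mu\log2$. Since $d_1,\ldots,d_s>0$, it follows that
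\[
\sum_i(y_i-x_i)=\sum_i\mu_id_i\ge(\mu_s-\mu)d_s-\mu\log2=n-\frac np-\mu\log(2p)\,.
\]
Finally, $\mu\le\mu(\theta n,n/p)=n(\theta-1/p)/\log(\theta p)$.
\end{proof}

Let $G$ be a $p$-group of rank $t$ with invariant factors $y_1\ge\ldots\ge y_t$, now in decreasing order, and set $y_i=1$ for $i>t$. The invariant factors of a subgroup generated by $k$ elements are bounded termwise by $y_1,\ldots,y_k$. We call $(g_1,\ldots,g_j)$ a \emph{tower} if the groups $K_i=\langle g_1,\ldots,g_i\rangle$ satisfy $(K_i:K_{i-1})=y_i$ for all $i\in[1,j]$. Towers have the following properties.
\begin{enumerate}
\item[(T1)] If $\lambda\in\Z^j$ is nonzero and $\sigma(X^\lambda)=0$, then $|\lambda_i|\ge y_i$ for some $i$.
\item[(T2)] If $j=t$ and $\sigma(X^\lambda)=0$, then $\lambda\in p\Z^t$.
\item[(T3)] If $a_1,a_2,a_3\in G$ are congruent modulo $K_j$, then there are $c_1,c_2,c_3\in\prod_{i\le j}[0,2y_i/3]$ such that the three elements $a_\nu+\sigma(X^{c_\nu})$ are equal.
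\item[(T4)] If $T$ is thin and $\mathsf v_{g_i}(T)\ge\lfloor2y_i/3\rfloor$ for all $i\le j$, then no three distinct subsequences of $T$ avoiding $g_1,\ldots,g_j$ have congruent sums modulo $K_j$.
\end{enumerate}
For (T1), consider the last nonzero entry of $\lambda$. In (T2), the $g_i$ generate $G$ and hence form a basis of $G/pG$. For (T3), note that one of the cyclic gaps between three residues modulo $y_j$ is at least $y_j/3$. So we can make the $a_\nu$ congruent modulo $K_{j-1}$ by adding at most $2y_j/3$ copies of $g_j$ to each, and we continue by induction. Property (T4) follows from (T3).

\begin{lemma} \label{3.3}
Let $G$ be as above, $p\ge11$, $2/3\le\theta<1$, and $\eta=\eta(\theta,p)>0$. Let $T$ be thin and zero-sum free with $|T|>\D(G)-1-\eta p$. Then there is a tower $(g_1,\ldots,g_t)$ with $\mathsf v_{g_i}(T)>\theta y_i-1$, and hence $\mathsf v_{g_i}(T)\ge\lfloor2y_i/3\rfloor$, for all $i$.
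\end{lemma}

\begin{proof}
Suppose that $j\in[0,t-1]$, that $g_1,\ldots,g_j$ have been found, and that $G/K_j\cong\bigoplus_{i>j}C_{y_i}$. By Olson's theorem, at most $\sum_{i\le j}(y_i-1)$ terms of $T$ lie in $K_j$. Let $h_1,h_2,\ldots$ be the distinct terms outside $K_j$, ordered by decreasing multiplicity. Set $x_i=\mathsf v_{h_i}(T)+1$, and continue this list with ones. Then
\[
\sum_{i\ge1}(y_{j+i}-x_i)\le\D(G)-1-|T|<\eta p\le\eta y_{j+1}\,.
\]
There are $x_1\cdots x_k$ subsequences of $T$ involving only $h_1,\ldots,h_k$. Modulo $K_j$, their sums lie in a group of order at most $y_{j+1}\cdots y_{j+k}$. So (T4) gives $x_1\cdots x_k\le2y_{j+1}\cdots y_{j+k}$, and Lemma \ref{3.2} gives $x_1>\theta y_{j+1}$. Again by (T4), the order of $h_1+K_j$ is at least $x_1/2>y_{j+1}/p$, so it equals $y_{j+1}$. An element of maximal order generates a direct summand. Thus we may continue with $g_{j+1}=h_1$.
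\end{proof}

\begin{proposition} \label{3.4}
Let $G$ be a $p$-group of rank $t$ with $\D(G)\ge3$, and let $L\in\LL(G)$ with $\{2,\D(G)\}\subset L$. Suppose that either $p\ge11$ and $0\notin\Phi(L)$, or $p=2$ and all elements of $\Gamma(L)$ are odd. Then $t\le\gamma(L)+1$.
\end{proposition}

\begin{proof}
We may assume that $t\ge2$. A product of two atoms with a factorization of length $\D(G)$ is a product of $\D(G)$ pairs. Hence $L=\mathsf L\big(U(-U)\big)$ for an atom $U$ of length $\D(G)$. In both cases $0\notin\Phi(L)$, so Lemma \ref{3.1} applies to $T=U$.

It suffices to show that $\|\lambda\|\ge t+1$ for every relation $\lambda$ of $U$. Indeed, a factorization with positive loss contains at least two atoms $A$ that are not pairs. Each of them comes from a relation, and the loss is $\sum_A(|A|-2)/2\ge t-1$.

\smallskip
\noindent
CASE 1: $p\ge11$.

We remove one term from $U$ and apply Lemma \ref{3.3} with $\theta=2/3$. Let $(g_1,\ldots,g_t)$ be the resulting tower, and set $m_i=\mathsf v_{g_i}(U)$.

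Assume that $m_j\ge y_j$ for some $j$. The subsequences $1$, $g_j^{y_j}$, and $U\prod_{i<j}g_i^{-m_i}$ have their sums in $K_{j-1}$. By (T4), the last two are equal. Hence $j=t$ and $U=\prod_ig_i^{m_i}$ with $m_t=y_t$. In particular, $m_i<y_i$ for $i<t$. By (T2), all $m_i$ are divisible by $p$. Thus $|U|\le\sum_{i\le t}y_i-(t-1)p<\D(G)$, a contradiction.

So $m_i\le y_i-1$ for all $i$. By (T4) with $j=t$, at most one term of $U$ is different from all $g_i$. As $|U|=\D(G)$, we obtain $U=g_0\prod_ig_i^{y_i-1}$. Let $(\lambda_0,\ldots,\lambda_t)$ be a relation. By (T1), we may assume that $\lambda_0=1$. Then (T2) shows that $\lambda_i\equiv y_i-1\not\equiv0\pmod p$ for all $i\in[1,t]$, as required.

\smallskip
\noindent
CASE 2: $p=2$.

By Lemma \ref{3.1}, $\|\lambda\|$ is odd for every relation $\lambda$. In particular, $|U|$ is odd, and the map $S\mapsto(\sigma(S),|S|+2\Z)$ from the subsequences of $U$ to $G^*=G\oplus\Z/2\Z$ is injective. Let $x_1\ge x_2\ge\ldots$ be the numbers $\mathsf v_g(U)+1$ for $g\in\supp(U)$, and let $z_1\ge z_2\ge\ldots$ be the invariant factors of $G^*$, both continued with ones. Injectivity gives $x_1\cdots x_k\le z_1\cdots z_k$ for all $k$. Since $|U|=\D(G)=\sum_i(z_i-1)$, Abel summation yields
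\[
0=\sum_i(z_i-x_i)\ge\sum_ix_i\log(z_i/x_i)\ge0\,.
\]
Equality forces $x_i=z_i$ for all $i$. Thus $U$ has precisely $t+1$ distinct terms $g$, all of odd multiplicity, and the above map is bijective. So the elements $(g,1)$ form a basis of $G^*/2G^*$. For a relation $\lambda$, we have $\sum_g\lambda_g(g,1)=(0,1)=\sum_g\mathsf v_g(U)(g,1)$. Hence all $t+1$ entries of $\lambda$ are odd.
\end{proof}

\begin{proof}[Proof of Theorem \ref{1.1} under Conditions 2, 3, and 4]
By Proposition \ref{2.3}, it suffices to find $L\in\LL(G)$ with $\gamma(L)\le r-1$ that satisfies the assumptions of Proposition \ref{3.4}. Let $(e_1,\ldots,e_r)$ be a basis of $G$ with orders $n_1,\ldots,n_r$. We use Lemma \ref{2.2} with $m_i=n_i-1$, so that $\{2,\D(G)\}\subset L$.

Under Conditions 2 and 4, we take $g_i=e_i$. By \eqref{standard}, we have $\Gamma(L)=r-1+\sum_i\{0,n_i-2\}$. Condition 2 implies that $0\notin\Phi(L)$, and Condition 4 implies that all elements of $\Gamma(L)$ are odd.

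Suppose that Condition 3 holds, and set $M=n_1+\ldots+n_k$. If $k>0$, let $x_i=n_i$ for $i\in[2,k]$ and $x_1=-(n_2+\ldots+n_k)$. Since $k$ is even, all $x_i$ are odd. We take $g_i=e_i+(x_i/n_i)e_r$ for $i\le k$ and $g_i=e_i$ for $i>k$. The assumptions of Lemma \ref{2.2} hold, and the vectors $\lambda$ occurring there are given by $\lambda_i\in\{n_i-1,-1\}$ for $i<r$, $|\lambda_r|<n_r$, and
\[
\lambda_r\equiv x_I-1\pmod{n_r},\quad\text{where } I=\{i\le k\colon\lambda_i=-1\}\text{ and }x_I=\sum_{i\in I}x_i\,.
\]
The vector $(-1,\ldots,-1)$ shows that $\gamma(L)\le r-1$. Modulo $n_{k+1}$, every element of $\Gamma(L)$ is congruent to an integer
\[
w=\sum_{i\le k}|\lambda_i|+\sum_{k<i<r}(\pm1)\pm(x_I-1)-1\,.
\]
Modulo $2$, we have $w\equiv|I|+(r-k-1)+(|I|+1)+1\equiv1$. Moreover, $w\in[-M-(r-k+1),\,2M+(r-k+1)]$. So every element of $\Phi(L)$ is congruent modulo $n_{k+1}$ to an odd integer of absolute value at most $8M+5(r-k+1)<n_{k+1}$. Hence $0\notin\Phi(L)$.
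\end{proof}

\section{Proof of Theorem \ref{1.1} under Condition 1, and of Corollary \ref{1.2}} \label{4}

If Condition 2 fails, we shorten the atom slightly in order to move $\Phi(L)$ away from zero. A sequence with this set of lengths need no longer be of the form $U(-U)$. The next proposition deals with this.

\begin{proposition} \label{4.1}
Let $p\ge10^5$, let $G$ be a $p$-group of rank $t$, and let $E\in[1,p/1000]$. Let $L\in\LL(G)$ with $|L|\ge2$, $2\in L$, and $\max L\ge\D(G)-E$. Set $\gamma=\gamma(L)$ and suppose that
\[
\gamma\ge p/2,\qquad\Phi(L)\cap[-p/2,4]=\emptyset,\qquad\text{and}\qquad p\Z\cap[\gamma+1,\gamma+15E]=\emptyset\,.
\]
Then $t\le\gamma+54E$.
\end{proposition}

\begin{proof}
Let $L=\mathsf L(B)$, where $B=UV$ with atoms $U$ and $V$, and set $\ell=\max L$. Then $|U|,|V|\ge\ell\ge3$, so $0\nmid B$. If $B=\prod_iA_i$ is a factorization with loss $d$, then
\begin{equation} \label{excess}
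2d\le\sum_i(|A_i|-2)=|B|-2\ell+2d\le2E+2d\,.
\end{equation}
We often use the following remark. If a nontrivial zero-sum sequence $Y$ divides the product of $k$ atoms from a longest factorization, then every factorization of $Y$ extends to a factorization of $B$ with loss at most $k-1$. For every $Y\mid B$ we can take $k\le|Y|$.

By \eqref{excess}, a longest factorization has at most $2E$ atoms that are not pairs, and their total length is at most $6E$. Each of its pairs has one term in $U$ and one in $V$. Let $T\mid U$ consist of the former terms, with one term removed if this would give all of $U$. Then $T$ is zero-sum free, $|T|\ge\D(G)-3E$, and $|B|-2|T|\le6E$. By Lemmas \ref{3.1} and \ref{3.3}, $T$ is thin and there is a tower $(g_1,\ldots,g_t)$ with $\mathsf v_{g_j}(T)>4y_j/5-1$. From now on, $X^\lambda$ refers to this tower. By (T4), at most one term of $T$ is different from all $g_j$. Since $U$ and $V$ contain no pairs, we can write
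\[
U=N_UX^u,\quad V=N_VX^{-v},\quad N=N_UN_V,\quad\text{with}\quad|N|\le8E\ \text{ and }\ \|u-v\|\le6E\,,
\]
where $u$ and $v$ have positive entries and $N$ contains none of the elements $\pm g_j$. Every atom dividing $B$, other than a pair $g_j(-g_j)$, has the form $PX^\lambda$ with $P\mid N$. We proceed in five steps.

\smallskip
\noindent
{\bf A1.} {\it If $Y_a=Q_aX^{\lambda_a}$, for $a\in[1,k]$, are zero-sum sequences of length at most $p/3$ and $Q_1\cdot\ldots\cdot Q_k\mid N$, then $\sum_a\|\lambda_a\|\le10E$, and any factorizations of $Y_1,\ldots,Y_k$ are jointly part of a longest factorization of $B$.}

\smallskip
{\it Proof of \,{\bf A1}}. By induction on $k$, the product $Y=Y_1\cdot\ldots\cdot Y_k$ has length at most $18E+p/3\le p/2$. Hence it divides $B$. As $\gamma\ge p/2$, the above remark shows that the given factorizations extend to a longest one. By (T1), each of their atoms contains a term of $N$. So there are at most $q=\sum_a|Q_a|$ of them, and \eqref{excess} gives $q+\sum_a\|\lambda_a\|=|Y|\le2E+2q$. Since $q\le8E$, {\bf A1} follows.

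\smallskip
Call $P\mid N$ \emph{short} if $\sigma(PX^\lambda)=0$ for some $\lambda$ with $\|\lambda\|\le p/4$. This $\lambda$ is unique by (T1), and we denote it by $\tau(P)$. By {\bf A1}, we have $\|\tau(P)\|\le10E$. Therefore products and quotients of short sequences are short, as long as they are subsequences of $N$. The sequence $N$ is short, with $\tau(N)=u-v$. So we can write $N=P_1\cdot\ldots\cdot P_e$ with minimal nontrivial short sequences $P_i$, where $e\in[0,8E]$. The sequences $W_i=P_iX^{\tau(P_i)}$ are atoms, and $\sum_i\tau(P_i)=u-v$. By {\bf A1}, there is a longest factorization
\begin{equation} \label{top}
B=W_1\cdot\ldots\cdot W_e\prod_{j=1}^t\big(g_j(-g_j)\big)^{m_j},\quad\text{and}\quad\sum_{i=1}^e\|\tau(P_i)\|\le10E\,.
\end{equation}
In particular, $m_j>4y_j/5-1-10E\ge2y_j/3$.

Let $I\subset[1,e]$ with $|I|\in\{1,2\}$, and set $P_I=\prod_{i\in I}P_i$ and $\tau_I=\tau(P_I)$. Let $b_j=\lfloor2y_j/3\rfloor$ for all $j$, except that for one index $j$ with $m_j\ge y_j$ we allow $b_j=y_j$. A \emph{splitting} is a family of nontrivial zero-sum sequences $Y_a=Q_aX^{\lambda_a}$ such that
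\[
\prod_aQ_a=P_I,\qquad\sum_a\lambda_a=\tau_I,\qquad\text{and}\qquad\prod_aY_a\ \Big|\ \prod_{i\in I}W_i\prod_{j=1}^t\big(g_j(-g_j)\big)^{b_j}\,.
\]
The $j$th entry of $\lambda_a$ has absolute value at most $b_j+10E$. This is less than $y_j$, or less than $2y_j$ for the exceptional index. So, by (T1), every factorization of $Y_a$ has at most $|Q_a|+1$ atoms. It has at most $|Q_a|$ atoms if the $j$th entry of $\lambda_a$ has absolute value less than $y_j$ for every $j$. If the members of a splitting are factored into $\kappa$ atoms altogether, then we obtain from \eqref{top} a factorization of $B$ with loss
\begin{equation} \label{loss}
|I|-\kappa+\frac12\Big(\sum_a\|\lambda_a\|-\Theta\Big),\quad\text{where }\ \Theta=\sum_{i\in I}\|\tau(P_i)\|\ \text{ and }\ \|\tau_I\|\le\Theta\le10E\,.
\end{equation}
To \emph{merge} two members $Y_a$ and $Y_b$ means to replace them by the divisor $Q_aQ_bX^{\lambda_a+\lambda_b}$ of $Y_aY_b$.

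We construct splittings as follows. Let $P_I=Q_1Q_2Q_3$, and let $c_1,c_2,c_3\in\Z^t$ be vectors whose $j$th entries differ by at most $b_j$ for all $j$ and which satisfy
\begin{equation} \label{align}
\sigma(X^{c_1})=\sigma(Q_1X^{c_2})=\sigma(Q_1Q_2X^{c_3})\,.
\end{equation}
By \eqref{triangle}, the vectors $\lambda_1=c_2-c_1$, $\lambda_2=c_3-c_2$, and $\lambda_3=\tau_I+c_1-c_3$ then define a splitting, provided that the three sequences $Y_a$ are nontrivial. By (T3), such vectors $c_1,c_2,c_3$ always exist, even without an exceptional index.

\smallskip
\noindent
{\bf A2.} {\it There is no splitting $(Y_1,Y_2,Y_3)$ with all $\|\lambda_a\|>p/4$ whose members can be factored into at most four atoms altogether.}

\smallskip
{\it Proof of \,{\bf A2}}. Assume that there is one, and let $\gamma_0$ be the loss \eqref{loss}, where $\kappa\in\{3,4\}$. Then $0<2\gamma_0\le\sum_a\|\lambda_a\|$. For $a\in[1,3]$, we merge the two members other than $Y_a$ and factor the resulting splitting into $\kappa_a$ atoms. Then $2\le\kappa_a\le|N|+2\le10E$, and the loss is
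\[
\gamma_a=|I|-\kappa_a+\frac12\big(\|\lambda_a\|+\|\tau_I-\lambda_a\|-\Theta\big)\ge\|\lambda_a\|-20E>0\,.
\]
Thus $\varphi=\gamma_1+\gamma_2+\gamma_3-2\gamma_0$ lies in $\Phi(L)$, and $\varphi\ge-60E\ge-p/2$. Hlawka's inequality
\[
|x+y|+|y+z|+|x+z|\le|x|+|y|+|z|+|x+y+z|\,,
\]
applied in each coordinate, gives $\sum_a\|\tau_I-\lambda_a\|\le\sum_a\|\lambda_a\|+\Theta$. Hence
\[
\varphi=|I|+2\kappa-\sum_a\kappa_a+\frac12\Big(\sum_a\|\tau_I-\lambda_a\|-\sum_a\|\lambda_a\|-\Theta\Big)\le2+8-6=4\,,
\]
contrary to the assumption on $\Phi(L)$.

\smallskip
\noindent
{\bf A3.} {\it We have $|P_i|\le2$ for all $i$. If $x,y\in G$, $xy\mid N$, and neither $x$ nor $y$ is short, then $xy$ is short.}

\smallskip
{\it Proof of \,{\bf A3}}. We use no exceptional index here. Assume that $|P_i|\ge3$, and take $I=\{i\}$. By the above construction, there are splittings with at least three members. Choose one for which $\sum_a\|\lambda_a\|$ is minimal. Factoring the members does not change this sum, so we may assume that they are atoms. Each $Q_a$ is a nontrivial proper divisor of $P_i$ and hence is not short. Thus $\|\lambda_a\|>p/4$ for all $a$. In particular, $\sum_a\|\lambda_a\|>\|\tau_I\|$, so two of the $\lambda_a$ have opposite signs in some coordinate. Merging these two members decreases the sum. By minimality, there are precisely three members, which contradicts {\bf A2}.

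Now let $x$ and $y$ be as stated. If they lie in the same $P_i$, we are done. Otherwise $P_i=xx'$ and $P_k=yy'$ with $i\ne k$, and $x'$ and $y'$ are not short. If $xy$ were not short, the construction with $I=\{i,k\}$ and $(Q_1,Q_2,Q_3)=(x',y',xy)$ would contradict {\bf A2}.

\smallskip
\noindent
{\bf A4.} {\it There is an atom $A=PX^\lambda$ dividing $B$ such that $P$ is not short and $\|\lambda\|\le\gamma+5E$.}

\smallskip
{\it Proof of \,{\bf A4}}. Consider a factorization with loss $\gamma$, and call an atom large if its length exceeds $p/3$. By {\bf A1}, the atoms $Q_aX^{\lambda_a}$ in it that are not large have total length at most $18E$ and satisfy $\sum_a\|\lambda_a\|\le10E$. So \eqref{excess} shows that it contains a large atom $A=PX^\lambda$. If $A$ were the only one, then $\lambda=u-v-\sum_a\lambda_a$, and $|A|\le24E<p/3$. Hence there is a second large atom $A'$. By \eqref{excess}, no large atom occurs in a longest factorization. The remark following \eqref{excess} therefore gives $|A'|\ge\gamma+1$, and then \eqref{excess} gives
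\[
\|\lambda\|\le|A|\le\gamma+2E+3\le\gamma+5E\,.
\]

Assume that $P$ is short, and set $\rho=\lambda-\tau(P)$. Then $\|\rho\|\le\gamma+15E$, and $p$ divides $\|\rho\|$ by (T2). Write $Y=PX^{\tau(P)}$ as a product of $k\ge0$ atoms. By {\bf A1}, these are part of a longest factorization. The sequence $C=\gcd(A,Y)$ is a proper divisor of $A$, so it is zero-sum free, and thus $|Y|-|C|\ge k$. Now $A$ divides the product of the $k$ atoms of $Y$ and at most $|A|-|C|$ further atoms of that factorization. Since
\[
k+|A|-|C|\le(|Y|-|C|)+(|A|-|C|)=\|\rho\|\,,
\]
the atom $A$ occurs in a factorization with loss at most $\|\rho\|-1$. This loss is positive because $A$ is large. So $\|\rho\|\in p\Z\cap[\gamma+1,\gamma+15E]$, a contradiction.

\smallskip
\noindent
{\bf A5.} {\it We have $m_j\le y_j-1$ for all $j$.}

\smallskip
{\it Proof of \,{\bf A5}}. By {\bf A4}, some term of $N$ is not short. By {\bf A3}, there is $P_i=xx'$, and neither $x$ nor $x'$ is short. Assume that $m_j\ge y_j$. We take $I=\{i\}$, $b_j=y_j$, and $(Q_1,Q_2,Q_3)=(1,x,x')$. Going down the tower, we find $f\in\Z^t$ with $\sigma(xX^f)\in K_{j-1}$ such that $|f_k|\le y_k/2$ for $k>j$, $f_j\in[1,y_j]$, and $f_k=0$ for $k<j$. We apply (T3) to the elements $0$, $y_jg_j$, and $\sigma(xX^f)$ of $K_{j-1}$. Adding the three resulting vectors to $0$, to $y_j$ times the $j$th unit vector, and to $f$, respectively, we obtain $c_1,c_2,c_3$ as required for \eqref{align}.

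In the corresponding splitting, $\|\lambda_1\|\ge y_j$, and $\|\lambda_2\|,\|\lambda_3\|>p/4$ because $x$ and $x'$ are not short. The member $Y_1$ is an atom since $Q_1=1$. The member $Y_2$ is an atom since $|Q_2|=1$ and $|f_j-y_j|<y_j$. Finally, $Y_3$ is a product of at most two atoms. This contradicts {\bf A2}.

\smallskip
We can now bound $t$. By \eqref{top}, we have
\[
\sum_{j=1}^t(y_j-1-m_j)=\D(G)-1-\ell+e\le9E\,,
\]
and all summands are nonnegative by {\bf A5}. Moreover, $u_j=m_j$ for all but at most $10E$ indices. Hence $u_j=y_j-1\not\equiv0\pmod p$ for at least $t-19E$ indices $j$.

Let $A=PX^\lambda$ be as in {\bf A4}. By {\bf A3}, a subsequence of $N$ that is not short is the product of a short sequence and one term that is not short. So $P=xP'$ in this way, and either $N_U$ is short or $N_U=yP''$ in this way. In the latter case, $x=y$ or $xy$ is short. In all cases, there are $\varepsilon\in\{-1,0,1\}$ and $\nu\in\Z^t$ with $\|\nu\|\le30E$ such that $\sigma(N_U)=\varepsilon\sigma(P)-\sigma(X^\nu)$. Since $N_UX^u$ and $PX^\lambda$ have sum zero, (T2) gives $u\equiv\varepsilon\lambda+\nu\pmod p$. Counting nonzero entries modulo $p$, we obtain
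\[
t-19E\le\|\lambda\|+\|\nu\|\le\gamma+35E\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{1.1} under Condition 1]
Set $n=n_r$. Condition 1 implies that $p\ge10^5$ and $r\le10^{-5}p\log_pn\le10^{-5}n$. By Section \ref{3}, we may assume that Condition 2 fails, say
\begin{equation} \label{coincidence}
r-1=\sum_qc_q(q-2)\quad\text{with }c_q\in[-3s_q,2s_q]\,.
\end{equation}
Suppose that $w_q\in[q-162,q]$ and $a_q\in[-5s_q,5s_q]$ for all $q$, and that $Q$ is the largest $q$ with $a_q\ne0$. Then
\begin{equation} \label{gap}
\Big|\sum_qa_qw_q\Big|\ge Q-162-\frac{5p}{10^5}\cdot\frac Q{p-1}\ge\frac{9Q}{10}\,.
\end{equation}
Applied to \eqref{coincidence}, this shows that $r-1\ge9p/10$ and that $c_n=0$.

The intervals $[r+5s_n,\,r-1+80s_n]$ and $[r+80s_n,\,r-1+1280s_n]$ are disjoint, and their union is an interval with fewer than $p$ elements. Hence there is $\delta\in\{5,80\}$ such that, with $E=\delta s_n$, the interval $[r+E,\,r-1+16E]$ contains no multiple of $p$. Note that $5\le E\le p/1000$.

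We apply Lemma \ref{2.2} to a basis of $G$, with $m_i=n_i-1$ if $n_i<n$ and $m_i=n-1-\delta$ if $n_i=n$. Set $w_q=q-2$ for $q\ne n$ and $w_n=n-2-2\delta$. We obtain $L\in\LL(G)$ with $2\in L$, $\max L=\D(G)-E$, and
\[
\Gamma(L)=r-1+E+\Big\{\sum_qk_qw_q\colon k_q\in[0,s_q]\Big\}\,.
\]
Thus $\gamma=\gamma(L)=r-1+E\ge p/2$, and $[\gamma+1,\gamma+15E]$ contains no multiple of $p$. By \eqref{coincidence} and $c_n=0$, every element of $\Phi(L)$ has the form $E+\sum_qa_qw_q$ with $a_q\in[-5s_q,5s_q]$. By \eqref{gap}, it equals $E$ or has distance at least $9p/10$ from $E$. So $\Phi(L)\cap[-p/2,4]=\emptyset$.

Let $G'$ be a $p$-group with $\D(G')=\D(G)$ and $L\in\LL(G')$. Proposition \ref{4.1} gives $\mathsf r(G')\le r-1+55E<r+p$, and the theorem follows from Proposition \ref{2.3}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{1.2}]
By Theorem A, we may assume that $r\ge3$.

1. If $p>10^5$, then Condition 1 holds. Let $r$ be even. If $p=2$, then Condition 4 holds. If $p\ge11$, then $n_1+\ldots+n_{r-2}<n_{r-1}/10$ and $n_{r-1}\ge11^3$, so Condition 3 holds with $k=r-2$.

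2. Set $s=\lfloor p/10\rfloor$, and let $R_p$ be the set of positive integers $1+\sum_qc_q(q-2)$, where $c_q\in[-3s,2s]$ and almost all $c_q$ vanish. If $r\notin R_p$, then Condition 2 holds. If $Q$ is the largest $q$ with $c_q\ne0$, then $|\sum_qc_q(q-2)|\ge Q-2-3sQ/(p-1)\ge Q/3$. So $R_p$ has at most $(5s+1)^{\log_p(3x)}$ elements up to $x$. This is $o(x)$ because $5s+1<p$.

3. By Proposition \ref{2.1}, we have $\D(G')=\D(G)$, and so the rank of $G'$ is even as well. For each of the two groups, \eqref{standard} with $m_i=n_i-1$ gives a set $L$ for which all elements of $\Gamma(L)$ are odd and $\gamma(L)+1$ is the rank of that group. Applying Proposition \ref{3.4} to this set and the other group, we see that the two ranks are equal.
\end{proof}

\end{document}
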